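# A short proof of the heat kernel estimates for symmetric jump processes with mixed polynomial growths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Kang, Kim and Lee proved sharp two-sided heat kernel estimates for symmetric jump processes on $\mathbb R^d$ whose jump kernels may have scaling indices $2$ or larger. We give a short, self-contained proof. It uses no Harnack inequality, stability theorem, $L^p$ iteration or weighted Poincaré inequality. It also gives a stronger result: the heat kernel is always estimated from both sides by a one-jump term plus an ordinary Gaussian term, without assuming that the scale function has lower index greater than $1$.

## 1. Introduction

### Setting

Let $\psi:(0,\infty)\to(0,\infty)$ be non-decreasing. Assume that, for some $0<\beta_1\le\beta_2$ and $0<C_L\le 1\le C_U$,
$$
C_L\Big(\frac sb\Big)^{\beta_1}\le\frac{\psi(s)}{\psi(b)}\le C_U\Big(\frac sb\Big)^{\beta_2}\quad(0<b\le s),\qquad \int_0^1\frac{s\,ds}{\psi(s)}<\infty. \tag{1.1}
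$$
Put $j(r)=1/(r^d\psi(r))$ and $j(0)=\infty$. Let $J$ be a symmetric measurable kernel on $\mathbb R^d$ with
$$
\bar C^{-1}j(|x-y|)\le J(x,y)\le \bar C\,j(|x-y|)\qquad(x\ne y). \tag{1.2}
$$
Let $P_t$ be the semigroup of the Dirichlet form
$$
\mathcal E(f,g)=\frac12\iint (f(x)-f(y))(g(x)-g(y))J(x,y)\,dx\,dy,\qquad \mathcal F=\{f\in L^2:\mathcal E(f,f)<\infty\}.
$$
The paper [1] omits the factor $\frac12$, which only changes $\bar C$. Define
$$
m(r)=2\int_0^r\frac{s\,ds}{\psi(s)},\qquad \Phi(r)=\frac{r^2}{m(r)},\qquad R_t=\Phi^{-1}(t).
$$

The following is the main theorem of [1]. It is Theorem 1.5 in the arXiv version, whose numbering we follow. Here $p(t,x,y)$ is the continuous kernel of $P_t$, whose existence we also prove.

**Theorem 1 (Bae–Kang–Kim–Lee).** *Assume (1.1) and (1.2). Let $\delta>1$, $c_*\in(0,1]$ and $a,T>0$. Suppose that $\Phi(s)/\Phi(b)\ge c_*(s/b)^\delta$ in one of the following two ranges.*

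1. *For $0<b\le s<a$. In this case put $\chi(b)=\Phi(b)/b$ and $\mathcal T=(0,T)$. The value $a=\infty$ is allowed, and then $\mathcal T=(0,\infty)$.*
2. *For $a\le b\le s$. In this case put $\chi(b)=\Phi(b)/b$ for $b\ge a$, $\chi(b)=a^{-2}\Phi(a)b$ for $b<a$, and $\mathcal T=[T,\infty)$.*

*Let $\mathscr K(s)=\sup_{b\le s}\chi(b)$ and $\mathscr K^{-1}(v)=\inf\{s:\mathscr K(s)>v\}$, with $\inf\emptyset=\infty$. Put*
$$
\mathcal G_\alpha(t,r)=t\,j(r)+R_t^{-d}\exp\Big(-\frac{\alpha r}{\mathscr K^{-1}(t/r)}\Big).
$$
*Then there are $C\ge1$ and $0<a_U\le a_L$ such that, for all $t\in\mathcal T$ and $x,y\in\mathbb R^d$,*
$$
C^{-1}\big(R_t^{-d}\wedge\mathcal G_{a_L}(t,|x-y|)\big)\le p(t,x,y)\le C\big(R_t^{-d}\wedge\mathcal G_{a_U}(t,|x-y|)\big).
$$
*In case 2 with $\delta=2$, one has $\mathscr K^{-1}(v)\asymp v$.*

In case 2, $\mathscr K$ is the function called $\mathscr K_\infty$ in [1].

### Previous results and proofs

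Chen and Kumagai [5] treated the case $\beta_2<2$, where $\Phi\asymp\psi$. Mimica [16] obtained estimates with a Gaussian term for a class of subordinate Brownian motions.

The proof in [1] first derives a non-sharp upper bound by Davies' method [4]. It then applies the stability theorems of Chen, Kumagai and Wang [6, 7] to obtain Hölder continuity and the near-diagonal lower bound. The sharp upper bound comes from repeated self-improvement of tail estimates.

The later papers [2, 8] extend the theorem to metric measure spaces and also build on the stability theory. Kassmann and Weidner [14] prove stable-like upper bounds by Aronson's method, using an $L^2$–$L^\infty$ estimate obtained by De Giorgi iteration. Murugan [18] simplifies the hypotheses of the stability theorem for stable-like estimates. The results of [14, 18] do not include the exponential term in Theorem 1.

### What is new

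We give a direct proof of the following theorem and deduce Theorem 1 from it by elementary inequalities. Put
$$
H_\alpha(t,r)=t\,j(r)+R_t^{-d}\exp(-\alpha r^2/R_t^2).
$$
A constant is called *structural* if it depends only on $d,\beta_1,\beta_2,C_L,C_U,\bar C$.

**Theorem 2.** *Assume only (1.1) and (1.2). Then $P_t$ has a jointly continuous kernel $p$, which is the transition density of a conservative Feller process. There are structural constants $C,\alpha_L,\alpha_U>0$ such that, for all $t>0$ and $x,y\in\mathbb R^d$,*
$$
C^{-1}\big(R_t^{-d}\wedge H_{\alpha_L}(t,|x-y|)\big)\le p(t,x,y)\le C\big(R_t^{-d}\wedge H_{\alpha_U}(t,|x-y|)\big).
$$

The regularity, the upper bound, and the lower bound without its Gaussian term are [1, Theorem 1.2]. The full lower bound is proved in [1, Corollary 1.8] under two further hypotheses: $\Phi$ has lower index greater than $1$, and $\Phi(r^{-1/2})^{-1}$ is a Bernstein function. To my knowledge it is new in the generality of Theorem 2.

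The proof is short for four reasons.

- One weighted $L^2$ estimate gives the sharp upper bound for data spread over the scale $R_t$ (Lemma 6).
- A telescoping sum turns this into the pointwise bound (Proposition 7). These two steps replace both Davies' $L^p$ iteration and the self-improvement.
- The near-diagonal lower bound follows from a logarithmic energy estimate at a single time (Proposition 9), and it implies continuity (Lemma 10). This replaces the stability theorems.
- Either $\Phi$ is essentially quadratic on the scales relevant to the exponential term, or the jump term dominates (Lemma 3). So $\mathscr K$ and the two time regimes play no role in the analysis.

Classical ideas are credited where they are used. We quote only the following general facts.

- A Dirichlet form generates a strongly continuous, symmetric, positivity preserving semigroup on $L^2$ that contracts every $L^q$ norm. For $f\in L^2$, the map $t\mapsto P_tf\in L^2$ is $C^1$ on $(0,\infty)$ with values in $\mathcal F$, and $\langle\partial_tP_tf,g\rangle=-\mathcal E(P_tf,g)$ for $g\in\mathcal F$. See [11].
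- A bounded operator from $L^1$ to $L^\infty$ has a kernel bounded by its norm. A Feller semigroup defines a Feller process.
- If closed non-negative forms increase to a form whose domain of finiteness is dense, then their semigroups converge strongly to the semigroup of the limit form [20].

## 2. Preliminaries

Write $\beta=\beta_1$ and $\mathcal E(f)=\mathcal E(f,f)$. Let $\mathcal E_U(f)$ be the same integral restricted to $U\times U$. A *density* is a bounded non-negative function with integral $1$. In Sections 2–5, $c$ and $C$ denote positive structural constants that may change from line to line.

### The scale function

We have $1/\Phi(r)=2\int_0^1v\,dv/\psi(rv)$, the function $m$ increases, and $\psi(0+)=0$. Hence
$$
\Phi<\psi,\qquad C_L(s/b)^{\beta}\le\Phi(s)/\Phi(b)\le (s/b)^2\quad(b\le s). \tag{2.1}
$$
In particular $\beta\le2$. The function $\Phi$ is locally Lipschitz, and $(\log\Phi)'=\frac2r(1-\Phi/\psi)>0$ a.e. So $\Phi$ is an increasing homeomorphism of $(0,\infty)$.

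The function $j$ is decreasing and satisfies $j(r)\le Cj(2r)$. Polar coordinates and (1.1) give
$$
\int_{|z|\le r}|z|^2j(|z|)\,dz\le\frac{Cr^2}{\Phi(r)},\qquad \int_{|z|>r}j(|z|)\,dz\le\frac C{\psi(r)}. \tag{2.2}
$$
Thus $\mathcal F$ contains the compactly supported Lipschitz functions and is stable under multiplication by bounded Lipschitz functions.

For $b\le s$ we have $m(s)-m(b)\le s^2/\psi(b)=m(s)\Phi(s)/\psi(b)$. Therefore
$$
m(s)\le 2m(b)\qquad\text{if } b\le s\text{ and }\psi(b)\ge2\Phi(s). \tag{2.3}
$$

**Lemma 3 (dichotomy).** *Let $R=R_t$ and $r\ge R$. At least one of the following holds:*
$$
\mathrm{(G)}\quad \Phi(R^2/r)\le 2tR^2/r^2,\qquad\qquad \mathrm{(J)}\quad t\,j(r)\ge cR^{-d}(R/r)^{d+2\beta_2}.
$$

*Proof.* Let $b=R^2/r\le R$. If $\psi(b)\ge2t$, then (2.3) gives $\Phi(b)\le 2b^2/m(R)=2tR^2/r^2$. Otherwise $\psi(r)\le C_U(r/b)^{\beta_2}\psi(b)\le 2C_Ut(r/R)^{2\beta_2}$, which gives (J). ∎

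### Scaling

Fix $t>0$ and let $R=R_t$. The pair
$$
\tilde\psi(r)=\psi(Rr)/t,\qquad \tilde J(x,y)=tR^dJ(Rx,Ry)
$$
satisfies (1.1) and (1.2) with the same constants. Its scale function is $\tilde\Phi(r)=\Phi(Rr)/t$, so $\tilde\Phi(1)=1$. Its semigroup satisfies $\tilde P_s[f(R\,\cdot)]=(P_{ts}f)(R\,\cdot)$, and $\tilde H_\alpha(1,r)=R^dH_\alpha(t,Rr)$.

So it suffices to prove each estimate at time $1$ in the *normalized case* $\Phi(1)=1$. In that case $\psi(1)>1$ and
$$
\psi(r)\ge cr^\beta\ \ (r\ge1),\qquad ct^{1/\beta}\le R_t\le t^{1/2}\ \ (t\le1),\qquad \int(1\wedge|z|^2)j(|z|)\,dz\le C. \tag{2.4}
$$

### Removing jumps

We use the analytic form of Meyer's decomposition [15, 3]. Let $K$ be a symmetric kernel with $0\le K\le J$ such that $\kappa(x)=\int K(x,y)\,dy$ is bounded. Let $\mathcal E'$ be the Dirichlet form with jump kernel $J-K$ and killing term $\int\kappa fg$, and let $Q_t$ be its semigroup. Its domain is $\mathcal F$, and
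$$
\mathcal E'(f,g)-\mathcal E(f,g)=\iint f(z)K(z,w)g(w)\,dz\,dw.
$$
Differentiating $s\mapsto\langle P_sf,Q_{1-s}g\rangle$ therefore gives, for $f,g\in L^2$,
$$
\langle P_1f,g\rangle=\langle Q_1f,g\rangle+\int_0^1\!\!\iint P_sf(z)\,K(z,w)\,Q_{1-s}g(w)\,dz\,dw\,ds. \tag{2.5}
$$

## 3. The upper bound

Like [1, Proposition 3.2], the next lemma rests on subdividing increments.

**Lemma 4 (Poincaré inequality).** *If $U$ is convex with diameter at most $\ell$, and $f\in L^2(U)$, then*
$$
I:=\iint_{U\times U}(f(x)-f(y))^2\,dx\,dy\le C\ell^d\Phi(\ell)\,\mathcal E_U(f).
$$

*Proof.* Let $D(z)=\int_{U\cap(U-z)}(f(x+z)-f(x))^2dx$. Cutting the segment $[x,x+z]$ into $n$ equal parts and using Cauchy–Schwarz gives $D(z)\le n^2D(z/n)$. For $0<s\le\ell$, take $n=\lceil\ell/s\rceil\le2\ell/s$. Then
$$
I=\int_{|z|\le\ell}D(z)\,dz\le(2\ell/s)^{d+2}\int_{|z|\le s}D(z)\,dz.
$$
Multiply by $s/\psi(s)$ and integrate over $0<s<\ell$. Since $\int_r^\infty s^{-d-1}\psi(s)^{-1}ds\le j(r)$, we obtain
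$$
\frac{\ell^2}{2\Phi(\ell)}\,I\le(2\ell)^{d+2}\int D(z)j(|z|)\,dz\le C\ell^{d+2}\mathcal E_U(f).\qquad∎
$$

**Lemma 5.** *$P_t$ has a symmetric kernel with $0\le p(t,x,y)\le CR_t^{-d}$.*

*Proof.* This is Nash's argument [19]. Normalize, and tile $\mathbb R^d$ by cubes $U$ of side $s\le1$. On each cube,
$$
\int_Uf^2=\frac1{2s^d}\iint_{U\times U}(f(x)-f(y))^2\,dx\,dy+s^{-d}\Big(\int_Uf\Big)^2.
$$
Summing over the cubes and using Lemma 4 and (2.1), we get
$$
\|f\|_2^2\le Cs^\beta\mathcal E(f)+s^{-d}\|f\|_1^2.
$$
Let $f\in L^2$ with $\|f\|_1\le1$, and put $y(t)=\|P_tf\|_2^2$, so that $y'=-2\mathcal E(P_tf)\le0$. As long as $y\ge2$, apply the last inequality to $P_tf$ with $s=(2/y)^{1/d}$. This gives $(y^{-\beta/d})'\ge c$, and hence $y(1/2)\le C$. By symmetry, $\|P_1\|_{1\to\infty}\le\|P_{1/2}\|_{1\to2}^2\le C$. ∎

Until Lemma 10, statements about $p(t,\cdot,\cdot)$ are meant almost everywhere.

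The next lemma uses the exponential weights of Gaffney and Davies [12, 9]. The choice of truncation and exponent is modelled on the Fuk–Nagaev inequality [10].

**Lemma 6 (spread-out data).** *There is a structural $\alpha>0$ with the following property. Let $0\le f,g\le R_t^{-d}$ have integrals at most $1$. Suppose they vanish outside sets $U$ and $V$ respectively, where $\operatorname{dist}(U,V)\ge r>0$. Then*
$$
\langle P_tf,g\rangle\le CH_\alpha(t,r).
$$
*This remains true if (1.2) is weakened to $0\le J(x,y)\le\bar Cj(|x-y|)$.*

*Proof.* Normalize and take $t=1$, so that $\|f\|_2,\|g\|_2\le1$. Put $N=4(1+d/\beta)$ and $\rho=r/N$. Since $\langle P_1f,g\rangle\le1$, we may assume $\rho\ge1$. Formula (2.5) with $K=J\mathbf 1_{\{|x-y|>\rho\}}$ gives
$$
\langle P_1f,g\rangle\le\langle Q_1f,g\rangle+\bar Cj(\rho). \tag{3.1}
$$

For $\lambda>0$, let $\phi=\lambda\,(r\wedge\operatorname{dist}(\cdot,U))$ and $v=v_s=e^\phi Q_sf$. We have
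$$
\begin{aligned}
&\big((e^{-\phi}v)(x)-(e^{-\phi}v)(y)\big)\big((e^{\phi}v)(x)-(e^{\phi}v)(y)\big)\\
&\qquad=v(x)^2+v(y)^2-2v(x)v(y)\cosh(\phi(x)-\phi(y))\\
&\qquad\ge-\big(v(x)^2+v(y)^2\big)\big(\cosh(\lambda|x-y|)-1\big).
\end{aligned}
$$
Therefore $\partial_s\|v_s\|_2^2=-2\mathcal E'(e^{-\phi}v_s,e^\phi v_s)\le2\Lambda\|v_s\|_2^2$, where
$$
\Lambda=\bar C\int_{|z|\le\rho}(\cosh(\lambda|z|)-1)\,j(|z|)\,dz.
$$
Since $\phi=0$ on $U$ and $\phi=\lambda r$ on $V$, it follows that $\langle Q_1f,g\rangle\le e^{\Lambda-\lambda r}$.

By (2.2) and (2.1), the region $|z|\le1/\lambda$ contributes at most $C/\Phi(1/\lambda)\le C(1+\lambda^2)$ to $\Lambda$. The remaining region is empty unless $\lambda\rho>1$, and then it contributes at most
$$
\frac{Ce^{\lambda\rho}}{\psi(1/\lambda)}\le\frac{Ce^{\lambda\rho}(\lambda\rho)^{\beta_2}}{\psi(\rho)}\le\frac{Ce^{2\lambda\rho}}{\psi(\rho)}.
$$
Thus $\Lambda\le C_0\big(1+\lambda^2+e^{2\lambda\rho}/\psi(\rho)\big)$ with $C_0$ structural. Choose
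$$
\lambda=\min\Big\{\frac r{2C_0},\ \frac{\log\psi(\rho)}{2\rho}\Big\}>0.
$$
Then $\Lambda\le2C_0+\lambda r/2$, and so
$$
\langle Q_1f,g\rangle\le Ce^{-\lambda r/2}\le Ce^{-r^2/(4C_0)}+C\psi(\rho)^{-1-d/\beta}.
$$
By (2.4), the last term is at most $Cj(\rho)$. Since $j(\rho)\le Cj(r)$, the lemma follows from (3.1). ∎

To pass to a pointwise bound, we use a barrier that moves from $U$ towards $V$. A path from $U$ to $V$ must overtake it during one of the time intervals defined below. Each interval is short enough that both ends of the path have had time to spread out. The use of geometric time scales is in the spirit of Grigor'yan's argument for diffusions [13].

**Proposition 7.** *The upper bound in Theorem 2 holds.*

*Proof.* Normalize. Let $f,g$ be densities vanishing outside balls $U,V$ at distance $r\ge1$. For $k\in\mathbb Z$ put
$$
t_k=\frac{2^k}{1+2^k},\qquad \tau_k=t_{k+1}-t_k=t_k(1-t_{k+1}),\qquad r_k=\frac r{4(1+k^2)}.
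$$
Then $\tau_k\asymp2^{-|k|}$, $\tau_k\le t_k\wedge(1-t_{k+1})$, and $\sum_kr_k<r$. Define
$$
U_k=\Big\{x:\operatorname{dist}(x,U)\le\sum_{i<k}r_i\Big\},\qquad F_k=\langle\mathbf 1_{U_k}P_{t_k}f,\ P_{1-t_k}g\rangle.
$$
Every $U_k$ contains $U$ and is disjoint from $V$. By strong continuity in $L^2$, we have $F_k\to\langle P_1f,g\rangle$ as $k\to-\infty$, and $F_k\to0$ as $k\to+\infty$.

Fix $k$, and write $u=P_{t_k}f$ and $v=P_{1-t_{k+1}}g$. By symmetry and positivity,
$$
F_k-F_{k+1}=\langle P_{\tau_k}(\mathbf 1_{U_k}u),v\rangle-\langle P_{\tau_k}u,\mathbf 1_{U_{k+1}}v\rangle\le\langle P_{\tau_k}(\mathbf 1_{U_k}u),\mathbf 1_{U_{k+1}^c}v\rangle.
$$
Both $u$ and $v$ have integral at most $1$, and both are bounded by $CR_{\tau_k}^{-d}$ by Lemma 5. Also $\operatorname{dist}(U_k,U_{k+1}^c)\ge r_k$. So Lemma 6 bounds the right side by $CH_\alpha(\tau_k,r_k)$.

By (2.4) and $r\ge1$, we have $r_k^2/R_{\tau_k}^2\ge cr^22^{|k|/2}\ge c(r^2+2^{|k|/2})$. Summing over $k$ gives
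$$
\begin{aligned}
\langle P_1f,g\rangle&\le Cj(r)\sum_k2^{-|k|}(1+k^2)^{d+\beta_2}+Ce^{-cr^2}\sum_k2^{d|k|/\beta}e^{-c2^{|k|/2}}\\
&\le C\big(j(r)+e^{-cr^2}\big).
\end{aligned}
$$
Since $f$ and $g$ are arbitrary, $p(1,\cdot,\cdot)$ satisfies this bound on $U\times V$. Cover $\{|x-y|>2\}$ by countably many products of small balls, and use Lemma 5 on the rest. ∎

By (2.4) and scaling, the upper bound implies
$$
p(t,x,y)\le CR_t^{-d}\big(1+|x-y|/R_t\big)^{-d-\beta}. \tag{3.2}
$$

## 4. The near-diagonal lower bound and continuity

**Lemma 8.** $\int p(t,x,y)\,dy=1$.

*Proof.* Normalize. Let $P^{(n)}_t$ be the semigroup with jump kernel $J_n=J\mathbf 1_{\{|x-y|>1/n\}}$. Its generator $L_nf(x)=\int(f(y)-f(x))J_n(x,y)\,dy$ is bounded on $L^1$ and $L^2$, and $\int L_nf=0$ by symmetry. So $P_1^{(n)}=e^{L_n}$ preserves integrals. The forms increase to $\mathcal E$, so $P_1^{(n)}\to P_1$ strongly in $L^2$.

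Let $E$ be a bounded measurable set with $|E|\le1$, and let $V$ run over the unit lattice cubes. Then
$$
\sum_V\langle P_1^{(n)}\mathbf 1_E,\mathbf 1_V\rangle=|E|.
$$
By Lemma 6 and (2.4), the terms are at most $C(1+\operatorname{dist}(E,V))^{-d-\beta}$, uniformly in $n$. Dominated convergence gives $\int P_1\mathbf 1_E=|E|$, which proves the lemma since $E$ is arbitrary. ∎

By Lemma 8, (3.2) and (2.4), there are structural constants $M,L\ge4$ with the following property. In the normalized case, every density $f$ vanishing outside $B(x_0,4)$ satisfies
$$
P_tf\le M,\qquad\int_{B(x_0,L)}P_tf\ge\frac12\qquad\Big(\frac13\le t\le\frac23\Big). \tag{4.1}
$$

The logarithmic test function in the next proof goes back to Nash [19] and Moser [17]. We need only show that, at one time, $P_tf$ is bounded below on all but a small part of a ball. Lemma 4 is enough for that.

**Proposition 9.** *If $|x-y|\le6R_t$, then $p(t,x,y)\ge cR_t^{-d}$.*

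*Proof.* Normalize. It suffices to show that $\langle P_1f,g\rangle\ge c$ for all densities $f,g$ vanishing outside a common ball $B(x_0,4)$.

Let $B=B(x_0,L)$ and $w=(1-\operatorname{dist}(\cdot,B))_+$. By (2.4), $\mathcal E(w)\le C$. For $\varepsilon>0$ put
$$
u_t=P_tf,\qquad h_t=\log(1+u_t/\varepsilon),\qquad G(t)=\int w^2h_t.
$$
The function $(u_t+\varepsilon)^{-1}-\varepsilon^{-1}$ is a Lipschitz function of $u_t$ vanishing at $0$, so it lies in $\mathcal F$. Hence $w^2/(u_t+\varepsilon)\in\mathcal F$, and
$$
G'(t)=-\mathcal E\big(u_t,\ w^2/(u_t+\varepsilon)\big).
$$
We use the discrete Picone identity
$$
-(\xi_1-\xi_2)\Big(\frac{w_1^2}{\xi_1}-\frac{w_2^2}{\xi_2}\Big)=\Big(w_1\sqrt{\xi_2/\xi_1}-w_2\sqrt{\xi_1/\xi_2}\Big)^2-(w_1-w_2)^2,
$$
where $\xi_1,\xi_2$ and $w_1,w_2$ are the values of $u_t+\varepsilon$ and $w$ at $x,y$. When $x,y\in B$, the first square equals $4\sinh^2\big((h_t(x)-h_t(y))/2\big)$, which is at least $(h_t(x)-h_t(y))^2$. Discarding that square elsewhere, we obtain
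$$
G'(t)\ge\mathcal E_B(h_t)-\mathcal E(w).
$$
On $[\frac13,\frac23]$ we have $0\le G\le C\log(1+M/\varepsilon)$. By the mean value theorem and Lemma 4, some $t$ in this interval satisfies
$$
\iint_{B\times B}(h_t(x)-h_t(y))^2\,dx\,dy\le C\big(1+\log(1+M/\varepsilon)\big). \tag{4.2}
$$

Let $\eta=1/(4|B|)$ and assume $\varepsilon<\eta/2$. For this $t$ put
$$
S=B\cap\{u_t\ge\eta\},\qquad Z=B\cap\{u_t<\varepsilon\}.
$$
By (4.1), $\frac12\le M|S|+\frac14$, so $|S|\ge1/(4M)$. On $S\times Z$ we have $h_t(x)-h_t(y)\ge\log(\eta/(2\varepsilon))$. So (4.2) gives
$$
|Z|\le C\,\frac{1+\log(1+M/\varepsilon)}{\log^2(\eta/(2\varepsilon))}.
$$
Fix a structural $\varepsilon$ so small that the right side is at most $1/(4M)$. Applying (4.1) to $g$ at time $1-t$, we conclude that
$$
\langle P_1f,g\rangle=\int u_t\,P_{1-t}g\ge\varepsilon\int_{B\setminus Z}P_{1-t}g\ge\varepsilon\Big(\frac12-M|Z|\Big)\ge\frac\varepsilon4.\qquad∎
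$$

As in Nash's paper [19], continuity follows from the overlap of nearby kernels.

**Lemma 10.** *The kernel $p$ has a jointly continuous version, which is the transition density of a conservative Feller process.*

*Proof.* Choose a structural $C_1\ge1$ with $R_t\le C_1R_{t/2}$ for all $t$.

*Step 1: overlap.* Let $r>0$ and $s=\Phi(r)$. By Proposition 9 and Lemma 8, there is a structural $\varepsilon\in(0,\frac12]$ such that, for a.e. $(x,y)$ with $|x-y|\le r$,
$$
p(s,x,\cdot)=\varepsilon\pi+(1-\varepsilon)\mu,\qquad p(s,y,\cdot)=\varepsilon\pi+(1-\varepsilon)\nu.
$$
Here $\pi$ is the uniform density on $B(x,r)$, and $\mu\le2p(s,x,\cdot)$ and $\nu\le2p(s,y,\cdot)$ are densities.

Let $X,Y$ be independent with densities $\mu,\nu$, and put $\zeta=C_1(1+|X-Y|/r)$. By (3.2), $\mathbb E\zeta^{\beta/2}\le C_2$ with $C_2$ structural. By Jensen's inequality, we can fix a structural $\theta\in(0,\beta/2]$ so small that
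$$
(1-\varepsilon)\,\mathbb E\zeta^\theta\le(1-\varepsilon)C_2^{2\theta/\beta}=:q<1.
$$

*Step 2: a Hölder estimate.* Let $f\in L^2$ with $|f|\le1$. For $t_0,r_0>0$ define
$$
\omega(t,r)=\operatorname*{ess\,sup}_{|x-y|\le r}|P_tf(x)-P_tf(y)|,\qquad W=\sup_{0<t\le t_0,\ r\ge r_0}(R_t/r)^\theta\,\omega(t,r).
$$
Since $\omega\le2$, the number $W$ is finite. Fix $t\le t_0$ and $r\ge r_0$, and let $s=\Phi(r)$.

If $s\ge t/2$, then $R_t\le C_1r$, so $(R_t/r)^\theta\omega(t,r)\le2C_1$.

If $s<t/2$, put $g=P_{t-s}f$. The definition of $W$, used with rational radii, gives
$$
|g(x')-g(y')|\le W\big((r+|x'-y'|)/R_{t-s}\big)^\theta\qquad\text{for a.e. }(x',y').
$$
By Step 1, for a.e. $(x,y)$ with $|x-y|\le r$,
$$
|P_tf(x)-P_tf(y)|\le(1-\varepsilon)\,\mathbb E|g(X)-g(Y)|\le qW(r/R_t)^\theta.
$$
Thus $W\le\max(2C_1,qW)$, so $W\le2C_1$. Since $t_0$ and $r_0$ are arbitrary, $\omega(t,r)\le2C_1(r/R_t)^\theta$ for all $t,r>0$. In particular, $P_tf$ has a Hölder continuous version.

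*Step 3: the kernel.* By Lemma 5 and Step 2, $P_s=P_{s/2}P_{s/2}$ maps $L^2$ boundedly into the space of bounded $\theta$-Hölder functions. Hence $P_sf(x)=\langle e_{s,x},f\rangle$, where $x\mapsto e_{s,x}\in L^2$ is continuous. For $t>2s$, the function
$$
(t,x,y)\mapsto\langle P_{t-2s}e_{s,x},e_{s,y}\rangle
$$
is a jointly continuous version of $p$. The versions for different $s$ agree by continuity.

The bounds already proved now hold everywhere, with adjusted constants. By (3.2) and dominated convergence, so do Lemma 8 and the Chapman–Kolmogorov equation. Finally, (3.2) and Lemma 8 show that $P_t$ preserves $C_0(\mathbb R^d)$, and that $P_tf\to f$ uniformly as $t\to0$ for $f\in C_0(\mathbb R^d)$. ∎

## 5. The off-diagonal lower bound

We now finish the proof of Theorem 2. Normalize, and let $r=|x-y|$. By Proposition 9 we may assume $r>6$. We bound $p(1,x,y)$ from below by each of the two terms separately.

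**The jump term.** Use (2.5) with
$$
K(z,w)=\frac{j(1+|z-w|)}{2\bar C}\le\frac12J(z,w).
$$
Here $\kappa$ is constant, and $\kappa\le C$ by (2.4). So $e^{\kappa s}Q_s$ is the semigroup with jump kernel $J-K$, and this kernel satisfies (1.2) with constant $2\bar C$. After enlarging $M$ and $L$, (4.1) holds for that semigroup too.

Let $f,g$ be densities vanishing outside $B(x,4)$ and $B(y,4)$. Restrict the integral in (2.5) to $s\in[\frac13,\frac23]$, $z\in B(x,L)$ and $w\in B(y,L)$. This gives
$$
\langle P_1f,g\rangle\ge\frac{e^{-\kappa}}{12}\cdot\frac{j(1+2L+r)}{2\bar C}\ge c\,j(r).
$$
Letting $f$ and $g$ concentrate at $x$ and $y$, we obtain $p(1,x,y)\ge c\,j(r)$.

**The Gaussian term.** Apply Lemma 3. If (J) holds, then $p(1,x,y)\ge c\,j(r)\ge ce^{-r^2}$.

If (G) holds, we use the classical chaining argument. Let $n=\lfloor r^2/2\rfloor\ge r^2/4$ and $\ell=R_{1/n}\le1$. By (G), $\Phi(1/r)\le2/r^2\le1/n$. Hence $\ell\ge1/r$, and so $r/n\le4\ell$.

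Let $z_0=x$ and $z_n=y$, and let $z_i\in B\big(x+\frac in(y-x),\ell\big)$ for $0<i<n$. Then $|z_i-z_{i-1}|\le6\ell$ for all $i$. The Chapman–Kolmogorov equation and Proposition 9 give
$$
p(1,x,y)\ge(c\ell^{-d})^n\,|B(0,\ell)|^{n-1}\ge e^{-Cn}\ell^{-d}\ge e^{-Cr^2}.
$$

Averaging the two lower bounds and rescaling completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

Constants may now also depend on $\delta$, $c_*$ and, when $a<\infty$, on bounds for $T/\psi(a)$. Under the normalization $\psi(1)=1$ used in [1], this is the dependence stated there. Note that $\delta\le2$ by (2.1).

Fix $t\in\mathcal T$ and let $R=R_t$. We first show that, for $0<b\le s\le R$,
$$
c\,ts/R^2\le\chi(s)\le\Phi(s)/s, \tag{6.1}
$$
$$
\chi(b)\le C(b/s)^{\delta-1}\chi(s). \tag{6.2}
$$

*Proof of (6.1).* We have $\chi(s)=s/m(s)$ in case 1 and $\chi(s)=s/m(s\vee a)$ in case 2. Also $t/R^2=1/m(R)$. So (6.1) follows from the monotonicity of $m$, except for the lower bound in case 2 when $R<a$. In that situation $m(a)/m(R)\le(a/R)^2\le C$, because $C_L(a/R)^\beta\le\psi(a)/T$ by (2.1).

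*Proof of (6.2).* It suffices to check (6.2) on each of at most three consecutive intervals and multiply the inequalities. In case 2, $\chi$ is linear on $(0,a]$, and the hypothesis applies on $[a,\infty)$.

In case 1, the hypothesis applies up to $a$. If $a<\infty$, let $a'=a\vee\Phi^{-1}(\psi(a)/2)$. For $a\le b<s\le a'$, (2.3) gives $\chi(b)\le2(b/s)\chi(s)$. For $a'\le b\le s\le R$, we have $\chi(b)\le(s/b)\chi(s)$, and $s/b$ is bounded because $C_L(R/a')^\beta\le2T/\psi(a)$. This proves (6.2).

For $x=y$, Theorems 1 and 2 give the same estimate. So let $r=|x-y|>0$, and put
$$
u=r/R,\qquad\sigma=\mathscr K^{-1}(t/r)=\inf\{b>0:\chi(b)>t/r\}.
$$
It remains to compare the exponents $u^2$ and $r/\sigma$.

**Lower bound.** By (6.1), there is $A\ge1$ such that $\chi(AR/u)>t/r$ whenever $u\ge A$. For such $u$ we get $\sigma\le AR/u$, that is, $u^2\le Ar/\sigma$. Hence for every $u$,
$$
u^2\le A^2+Ar/\sigma.
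$$
Therefore $H_{\alpha_L}(t,r)\ge c\,\mathcal G_{A\alpha_L}(t,r)$, and the lower bound follows from Theorem 2.

**Upper bound.** If $u\ge1$ and (J) holds, then $H_{\alpha_U}(t,r)\le Ct\,j(r)$, which suffices.

Otherwise, by Lemma 3, either $u<1$ or (G) holds. In both cases $s=R/(1\vee u)$ satisfies
$$
\chi(s)\le\Phi(s)/s\le2t/r.
$$
By (6.2) and $\delta>1$, we have $\chi(b)\le t/r$ for all $b\le cs$. Hence $\sigma\ge cs$, and
$$
r/\sigma\le Cu(1\vee u)\le C(1+u^2).
$$
So $H_{\alpha_U}(t,r)\le C\mathcal G_{a_U}(t,r)$ for a sufficiently small $a_U>0$, which we may take below $a_L=A\alpha_L$. The upper bound follows from Theorem 2.

**Case 2 with $\delta=2$.** Here $m(a)\le m(b\vee a)\le m(a)/c_*$ for all $b>0$. Hence $m(a)v\le\mathscr K^{-1}(v)\le m(a)v/c_*$ for all $v>0$. ∎
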